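# A short proof of Bushell's theorem on Ziegler spectra of trivial extensions of tubular algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bushell described the Ziegler spectrum of the trivial extension of a canonical tubular algebra by computing the closures of its non-stable tubes. We prove his theorem from two short general lemmas, without constructing or classifying any infinite-dimensional module. The main lemma says that if the infinite radical factors through a class of finite-dimensional modules, then the closure of that class contains every infinite-dimensional point. The same argument gives a finite closed cover of the spectrum of every self-injective algebra of tubular type.

## 1. The theorem

Let $k$ be an algebraically closed field and write $(-)^*=\operatorname{Hom}_k(-,k)$. The Ziegler spectrum $\mathrm{Zg}_\Lambda$ of an algebra $\Lambda$ is the space of its indecomposable pure-injective modules, which we call *points*.

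Let $R$ be a canonical tubular algebra, $A=\widehat R$ its repetitive category, and $\nu$ the Nakayama automorphism of $A$. Put $T=R\ltimes R^*=A/\langle\nu\rangle$, and let $F_\lambda:\operatorname{Mod}A\to\operatorname{Mod}T$ be the push-down functor.

Divide the vertices of $A$ into *layers*. In the $n$-th copy of $R$, let $V_{3n}$ consist of the sink, $V_{3n+1}$ of the inner vertices of the arms, and $V_{3n+2}$ of the source. Then $\nu V_j=V_{j+3}$, and each layer is a disjoint union of quivers of Dynkin type $\mathbb A$. Consider the full convex subcategories
$$D_i=V_i\cup V_{i+1}\cup V_{i+2},\qquad E_i=D_{i-1}\cup D_i\qquad(i\in\mathbb Z).$$
The $D_i$ are tubular algebras. We regard $D_i$-modules and $E_i$-modules as $A$-modules, extended by zero.

The finite-dimensional indecomposable $A$-modules form tubular families $\mathcal T_q$, $q\in\mathbb Q$ (see §2). For $i\in\mathbb Z$, the family $\mathcal T_i$ consists of $E_i$-modules, and $\mathcal M_i=\bigcup_{i<q<i+1}\mathcal T_q$ consists of $D_i$-modules. Let $\mathcal E_i$ and $\mathcal D_i$ be the definable subcategories generated by $\mathcal T_i$ and $\mathcal M_i$. Their spectra are the closures
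$$\mathrm{Zg}(\mathcal E_i)=\overline{\mathcal T_i}\subseteq \mathrm{Zg}_{E_i},\qquad \mathrm{Zg}(\mathcal D_i)=\overline{\mathcal M_i}\subseteq\mathrm{Zg}_{D_i}.$$

**Theorem 1** (Bushell [B, Theorem 4.10]).

(a) *The functor $F_\lambda$ induces closed embeddings $\mathrm{Zg}(\mathcal D_i)\to\mathrm{Zg}_T$ and $\mathrm{Zg}(\mathcal E_i)\to\mathrm{Zg}_T$.*

(b) *Identifying these spaces with their images,*
$$\mathrm{Zg}_T=\bigcup_{i=0,1,2}\mathrm{Zg}(\mathcal D_i)\cup\mathrm{Zg}(\mathcal E_i).$$
*A subset is closed if and only if its intersection with each of these six sets is closed.*

(c) *Every finite-dimensional point is $F_\lambda M$ with $M\in\mathcal T_i\cup\mathcal M_i$ for some $i\in\{0,1,2\}$. In particular $M$ is an $E_i$-module.*

(d) *Every infinite-dimensional point is $F_\lambda M$ with $M\in\mathrm{Zg}(\mathcal D_i)$ for some $i\in\{0,1,2\}$.*

In [B], part (c) is printed with "$M\in\mathcal E_i$". This must be read as "$M$ is an $E_i$-module". Indeed, finite-dimensional points are isolated, so no member of any $\mathcal M_j$ belongs to $\mathcal E_i$. The other assertions are proved exactly as printed.

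### Previous work

Closures of stable tubes were studied by Krause [K1]. Gregory [Gr] treated tubes without projectives or without injectives, whereas the non-stable tubes of $T$ contain both. Pastuszak [Pa] studied Krull–Gabriel dimension under Galois coverings.

The only proof of Theorem 1 that I know is Bushell's. It starts from the Prest–Ringel classification of the points over a tame hereditary algebra. It follows the Prüfer, adic and generic modules through a double induction on one-point extensions and coextensions, using a Mittag-Leffler argument for the inverse limits. It then treats $E_0,E_1,E_2$ separately, to show that each infinite-dimensional point over $E_i$ is a module over some $D_j$. Only then is push-down shown to preserve indecomposability on $\mathrm{Zg}_{E_i}$.

### What is new

We replace that whole chain of arguments by Lemmas 2 and 3. We keep the classical finite-dimensional description of $\operatorname{mod}A$, which is needed to state the theorem, and Bushell's use of density to obtain (b).

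Lemma 2 is Gabriel's argument [Ga, 3.5], with Azumaya's theorem in place of the Krull–Schmidt theorem. Lemma 3 uses Auslander's morphisms determined by modules [ARS, Ch. XI], and is in the spirit of Krause's correspondence between closed sets and ideals of maps [K2]. Both lemmas are proved here in full. The new observation is that they suffice.

They also apply to arbitrary tubular algebras and arbitrary admissible groups (Theorem 5). The algebras of tubular type treated in [B] are the trivial extensions and the orbit algebras of $\widehat R$ with $R$ canonical.

## 2. Standard facts

We use basic Auslander–Reiten theory [ARS] and the facts below. No result of [B] is used.

We write $\operatorname{rad}$ for the radical of the category of finite-dimensional modules, that is, the ideal generated by the non-isomorphisms between indecomposables. Put $\operatorname{rad}^\infty=\bigcap_n\operatorname{rad}^n$.

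**The Ziegler spectrum.** Let $\Lambda,\Lambda'$ be finite-dimensional algebras.

**(Z1)** [P1, Chs. 4, 5, 10] Points have local endomorphism rings. Each finite-dimensional point is open and closed, and these points are dense. A basis of open sets is given by
$$U_f=\{N\in\mathrm{Zg}_\Lambda:\text{ some map }X\to N\text{ does not factor through }f\},$$
where $f:X\to Y$ runs through the maps in $\operatorname{mod}\Lambda$.

**(Z2)** [P2, in particular 15.2, 15.3] An additive functor $\operatorname{Mod}\Lambda'\to\operatorname{Mod}\Lambda$ that commutes with products and direct limits preserves pure-injectivity. If it sends points to indecomposable modules, then the induced map $\mathrm{Zg}_{\Lambda'}\to\mathrm{Zg}_\Lambda$ is closed and continuous.

**Azumaya's theorem** [AF, 12.6]. Let $L$ be a direct sum of pairwise non-isomorphic modules $L_n$ with local endomorphism rings. Every non-zero direct summand of $L$ has a direct summand isomorphic to some $L_n$. No direct summand of $L$ is isomorphic to $L_n\oplus L_n$.

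**Coverings** ([Ga, §3], [DS]; summarised in [Pa, §2]). Let an infinite cyclic group $\langle g\rangle$ act freely, with finitely many orbits, on the objects of a locally bounded category $A$. Let $F:A\to\Lambda=A/\langle g\rangle$ be the covering, with pull-up $F_\bullet$ and push-down $F_\lambda$.

**(C1)** For every module $M$,
$$(F_\lambda M)(Fx)=\bigoplus_n M(g^nx),\qquad F_\lambda(gM)\cong F_\lambda M,\qquad F_\bullet F_\lambda M\cong\bigoplus_n g^nM.$$
Pull-ups are invariant under $g$.

**(C2)** For finite-dimensional $X,Y$, push-down gives an isomorphism
$$\bigoplus_n\operatorname{Hom}_A(X,g^nY)\cong\operatorname{Hom}_\Lambda(F_\lambda X,F_\lambda Y).$$
If $A$ is locally support-finite, then the finite-dimensional indecomposable $\Lambda$-modules are exactly the push-downs of those of $A$.

**Finite-dimensional modules over $A=\widehat R$** ([HR], [NS, §3], [S, §3]).

**(S1)** The category $A$ is locally support-finite, and $\operatorname{ind}A=\bigsqcup_{q\in\mathbb Q}\mathcal T_q$. The supports are as stated in §1, and $\nu\mathcal T_q=\mathcal T_{q+3}$. Each $\mathcal T_q$ is a family of pairwise Hom-orthogonal Auslander–Reiten components. These components are standard, that is, equivalent to their mesh categories.

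**(S2)** The families are separating: if $p<r<q$, then $\operatorname{Hom}(\mathcal T_q,\mathcal T_p)=0$, and every map from $\mathcal T_p$ to $\mathcal T_q$ factors through $\operatorname{add}\mathcal T_r$.

## 3. Two lemmas

For the first lemma, work in the setting of (C1). For a finite set $\Sigma$ of objects, the $A$-modules vanishing outside $\Sigma$ are the modules over a finite-dimensional quotient $A_\Sigma$ of $A$.

**Lemma 2.** *Push-down induces a closed continuous map $\mathrm{Zg}_{A_\Sigma}\to\mathrm{Zg}_\Lambda$. Two points have the same image if and only if they are translates of each other under $\langle g\rangle$.*

*Proof.* Let $M\in\mathrm{Zg}_{A_\Sigma}$. The modules $g^nM$ have local endomorphism rings. They are pairwise non-isomorphic, because the support of $M$ is finite and non-empty. So Azumaya's theorem applies to $F_\bullet F_\lambda M\cong\bigoplus_n g^nM$.

Suppose $F_\lambda M=N_1\oplus N_2$ with both summands non-zero. Each $F_\bullet N_j$ has some $g^nM$ as a summand. Being $g$-invariant, it also has $M$ as a summand. Then $M\oplus M$ is a summand of $\bigoplus_n g^nM$, which is impossible. Hence $F_\lambda M$ is indecomposable.

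If $N$ is a point with $F_\lambda N\cong F_\lambda M$, then $N$ is a summand of $\bigoplus_n g^nM$, so $N\cong g^nM$ for some $n$. The converse is in (C1).

On $\operatorname{Mod}A_\Sigma$, the formula for $F_\lambda$ is a fixed finite direct sum of evaluations. It therefore commutes with products and direct limits, and (Z2) applies. ∎

**Lemma 3.** *Let $\Lambda$ be a finite-dimensional algebra and let $\mathcal S\subseteq\operatorname{ind}\Lambda$. Suppose that every map in $\operatorname{rad}^\infty$ factors through $\operatorname{add}\mathcal S$. Then every infinite-dimensional point of $\mathrm{Zg}_\Lambda$ lies in the closure of $\mathcal S$.*

*Proof.* Let $f:X\to Y$ be a map in $\operatorname{mod}\Lambda$ with $U_f\cap\mathcal S=\varnothing$. We must show that $U_f$ has no infinite-dimensional point.

Put $C=\operatorname{Coker}f$ and $W=\Lambda^*\oplus\tau C$. We first check Auslander's criterion:

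> $(\ast)$ If $u:X\to Z$ in $\operatorname{mod}\Lambda$ does not factor through $f$, then $vu$ does not factor through $f$ for some $v:Z\to W$.

If $u(\ker f)\ne0$, choose $v:Z\to\Lambda^*$ with $vu(\ker f)\neq0$. Otherwise $u$ induces a map $\operatorname{im}f\to Z$ that does not extend to $Y$. Its obstruction class $\eta\in\operatorname{Ext}^1(C,Z)$ is non-zero. The Auslander–Reiten formula $\operatorname{Ext}^1(C,Z)\cong\overline{\operatorname{Hom}}(Z,\tau C)^*$ is natural in $Z$, so it gives $v:Z\to\tau C$ with $v_*\eta\neq0$. Since $v_*\eta$ is the obstruction class for $vu$, this proves $(\ast)$.

Every map from $X$ to $\operatorname{add}\mathcal S$ factors through $f$. By hypothesis, so does every map in $\operatorname{rad}^\infty(X,W)$. As $\operatorname{Hom}(X,W)$ is finite-dimensional, we can fix $n\geq1$ with
$$\operatorname{rad}^n(X,W)=\operatorname{rad}^\infty(X,W).$$
Let $u$ be the composite
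$$X=X_0\to X_1\to\cdots\to X_n,$$
where $X_j\to X_{j+1}$ is the direct sum of the minimal left almost split maps of the indecomposable summands of $X_j$. For every $v:X_n\to W$, the map $vu$ lies in $\operatorname{rad}^n(X,W)$ and so factors through $f$. By $(\ast)$, $u$ factors through $f$.

If $Z\in\operatorname{ind}\Lambda$ is not a summand of $X_0\oplus\dots\oplus X_{n-1}$, then every map $X\to Z$ factors through $u$, and hence through $f$. Thus $U_f$ contains only finitely many finite-dimensional points. These points are closed, so removing them leaves an open set with no finite-dimensional point. By density, that set is empty. ∎

## 4. Proof of Theorem 1

**(a)** By Lemma 2, both maps are closed and continuous. For injectivity, we must exclude that $M$ and $N=\nu^nM$, with $n>0$, both lie in the domain.

For $\mathrm{Zg}(\mathcal D_i)$ this is clear, since $D_i\cap D_{i+3n}=\varnothing$. For $\mathrm{Zg}(\mathcal E_i)$, the point $N$ would be supported on $E_i\cap E_{i+3n}\subseteq V_{i+2}$. This layer is representation-finite, so $N$ and $M$ would be finite-dimensional. Being isolated, both would lie in $\mathcal T_i$. Then $N\in\mathcal T_i\cap\mathcal T_{i+3n}=\varnothing$, a contradiction.

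**(c)** This is (C2) together with (S1).

**(b)** The union is closed by (a) and dense by (c), so it is all of $\mathrm{Zg}_T$. The statement about closed subsets holds for any finite closed cover.

**(d)** Put $\mathcal M=\bigcup_{i\in\mathbb Z}\mathcal M_i$ and
$$\mathcal S=F_\lambda\mathcal M=F_\lambda(\mathcal M_0\cup\mathcal M_1\cup\mathcal M_2).$$
By (a), the closure of $\mathcal S$ lies in $\bigcup_{i=0,1,2}\mathrm{Zg}(\mathcal D_i)$. By Lemma 3, it is enough to show that every map in $\operatorname{rad}_T^\infty$ factors through $\operatorname{add}\mathcal S$.

First work over $A$. Let $X\in\mathcal T_p$ and $Y\in\mathcal T_q$.

- If $p>q$, then $\operatorname{Hom}(X,Y)=0$.
- If $p<q$, choose a non-integer rational $r$ between them. Every map $X\to Y$ factors through $\operatorname{add}\mathcal T_r\subseteq\operatorname{add}\mathcal M$.
- If $p=q$, then a chain of maps between indecomposables from $X$ to $Y$ with non-zero composite stays in one component, by (S1) and (S2). The mesh category of that component is graded by path length and has finite-dimensional Hom spaces. Hence $\operatorname{rad}_A^m(X,Y)=0$ for large $m$.

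So every map in $\operatorname{rad}_A^\infty$ factors through $\operatorname{add}\mathcal M$.

Now push down. By (C2), a map between finite-dimensional indecomposable $T$-modules is a finite sum
$$h=\sum_nF_\lambda(h_n):F_\lambda X\to F_\lambda Y$$
with unique components $h_n:X\to\nu^nY$. At most one component is invertible, and $F_\lambda$ reflects isomorphisms. So if some component is invertible, then $h$ is an isomorphism plus a radical map, and hence an isomorphism. Thus a radical map has radical components.

The components of a composite are sums of composites of translated components. Since every finite-dimensional indecomposable is a push-down, a map in $\operatorname{rad}_T^m$ has its components in $\operatorname{rad}_A^m$. Therefore a map in $\operatorname{rad}_T^\infty$ has its components in $\operatorname{rad}_A^\infty$, and it factors through $\operatorname{add}\mathcal S$. ∎

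**Remark.** The factorisation in (S2) is needed only for integers $p<q$, since otherwise $X$ or $Y$ already lies in $\mathcal M$. That case reduces directly to Ringel's separation theorem for the tubular algebra $D_p$ [R, 5.2], as follows.

Arrows never raise the layer. So a map $X\to Y$ factors as $X\twoheadrightarrow X'\to Y'\hookrightarrow Y$, where $X',Y'$ are the restrictions to $D_p$. Let $K=\ker(X\to X')$, and let $H\in\mathcal T_r$ with $p<r<p+1$. Then $K$ and $\tau H$ have disjoint supports, so $\operatorname{Ext}^1(H,K)=0$. As $\operatorname{Hom}(H,X)=0$, we get $\operatorname{Hom}(H,X')=0$. Dually, $\operatorname{Hom}(Y',H)=0$. Hence $\mathcal T_r$ separates $X'$ from $Y'$ in $\operatorname{mod}D_p$.

## 5. Consequences

Nothing in this section is needed for Theorem 1. First, the support statement on which Bushell's proof depends [B, Propositions 4.6–4.8] becomes a corollary.

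**Corollary 4.** *Every infinite-dimensional point $M$ of $\mathrm{Zg}_{E_i}$ is a $D_{i-1}$-module or a $D_i$-module.*

*Proof.* By Lemma 2 and Theorem 1(d), $M$ is a translate of a point of some $\mathrm{Zg}(\mathcal D_j)$. Its support therefore lies in three consecutive layers, and cannot meet both $V_{i-1}$ and $V_{i+2}$. ∎

Next let $B$ be any tubular algebra. Let $G$ be an admissible group of automorphisms of $\widehat B$, meaning that it acts freely on objects with finitely many orbits. The algebras $\widehat B/G$ are the self-injective algebras of tubular type. The following is known [NS, §3], [S, §3].

- The category $\widehat B$ is locally support-finite. Its finite-dimensional indecomposables form families $\mathcal T_q$, $q\in\mathbb Q$, of pairwise orthogonal standard components, and these families satisfy (S2).
- The integers index the families containing projectives. Each $\mathcal T_i$ and each $\mathcal M_i=\bigcup_{i<q<i+1}\mathcal T_q$ is supported on a finite set of objects.
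- The group $G$ is infinite cyclic. It has a generator $g$ with $g\mathcal T_i=\mathcal T_{i+s}$ and $g\mathcal M_i=\mathcal M_{i+s}$ for some $s\ge1$.

Define $\mathcal D_i$ and $\mathcal E_i$ as before.

**Theorem 5.** *Push-down induces closed continuous maps from $\mathrm{Zg}(\mathcal D_i)$ and $\mathrm{Zg}(\mathcal E_i)$ to $\mathrm{Zg}_{\widehat B/G}$. Two points have the same image exactly when they are $G$-translates. The $2s$ images with $0\le i<s$ form a closed cover, and every infinite-dimensional point lies in the image of some $\mathrm{Zg}(\mathcal D_i)$.*

*Proof.* The first two assertions are Lemma 2. The proofs of (b), (c) and (d) in §4 use only the closedness of the images, (Z1), (C2), Lemma 3 and the three properties just listed. They apply with $g$ and $s$ in place of $\nu$ and $3$. ∎

Bushell's explicit identification of the points in the closure of a non-stable tube [B, Theorem 3.6 and Corollary 4.11] is a separate result. It is not part of Theorem 1, and we neither use it nor reprove it.
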